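\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{ex}[theor]{Example}
\theoremstyle{remark}
\newtheorem{re}[theor]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\UU{{\mathbb U}}
\def\VV{{\mathbb V}}
\def\pp{{\mathfrak p}}
\def\cd{\widetilde{\partial}}

\begin{document}
\title[Automorphisms of Danielewski fibrations]{Automorphisms of Danielewski fibrations\\ with a volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaifullin described the automorphisms of the hypersurfaces $xy_1^{k_1}\cdots y_m^{k_m}=P(y_1,\ldots,y_m,z)$, where all $k_i\geq2$ and $P$ is monic in $z$ of degree at least two. We extend this description to all affine varieties with trivial dualizing sheaf that carry an additive group action with quotient $\KK^m$, trivial over the torus. Such a variety has intrinsic weights $k_1,\ldots,k_m$. If all of them are at least two, the automorphism group is a semidirect product of a finite extension of a torus and a commutative unipotent group. Otherwise it contains a free group of rank two. The result applies to non-monic polynomials $P$ and to complete intersections of any codimension. The condition on the dualizing sheaf cannot be dropped.
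\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic zero, and varieties are reduced and irreducible. In 1989 Danielewski \cite{Da} found that non-isomorphic surfaces of the form $xy^n=P(z)$ can have isomorphic cylinders. Makar-Limanov \cite{ML} showed that for $n\geq2$ and $\deg P\geq2$ every locally nilpotent derivation of such a surface annihilates $y$, and deduced a description of its automorphisms. More general equations were treated in \cite{DP,BV}. The remaining surfaces $xy=P(z)$ can be recognized without equations. Among normal affine surfaces with trivial Makar-Limanov invariant, they are those with trivial canonical class, see Bandman and Makar-Limanov \cite{BM}, Daigle \cite{Dai}, and Daigle and Kolhatkar \cite{DK}.

In higher dimension, Dubouloz \cite{D} studied the {\it Danielewski varieties}
\begin{equation}\label{hyp}
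xy_1^{k_1}\cdots y_m^{k_m}=P(y_1,\ldots,y_m,z),
\end{equation}
where $P$ is monic in $z$ of degree at least two. When all $k_i\geq2$, he found their Makar-Limanov invariant to be $\KK[y_1,\ldots,y_m]$. Under the same assumptions Gaifullin \cite{G} proved that
\begin{equation}\label{dec}
\Aut(X)=\GG\ltimes\UU(\cd),
\end{equation}
where $\GG$ is a group that permutes and rescales the variables, and $\UU(\cd)$ consists of the exponentials of the replicas of one derivation $\cd$. Ghosh and Gupta \cite{GG} computed the invariant and the isomorphism classes of these varieties in any characteristic. Triangular systems of monic equations of type \eqref{hyp} were considered by Gupta and Sen \cite{GS}, Sun and Zeng \cite{SZ}, and Gaifullin and Petrov \cite{GP}. Evdokimova \cite{E} found the invariant and the isomorphism classes for such systems of any length, under conditions on the exponents. These computations of the invariant depend on a presentation of an associated graded algebra, which is available because the equations are monic. Finally, Perepechko \cite{P} proved that if all nonzero locally nilpotent derivations of an affine variety have the same kernel, then the neutral component of its automorphism group is a semidirect product of a torus and a commutative unipotent group.

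In this paper we prove \eqref{dec} with no assumption on the shape of the equations. We call an affine variety $X$ with functions $y_1,\ldots,y_m$ a {\it Danielewski fibration} if $\KK[y_1,\ldots,y_m]$ is algebraically closed in $\KK[X]$ and the map $X\to\KK^m$ is a trivial line bundle over the torus $(\KK^\times)^m$. To each coordinate hyperplane we attach a nonnegative integer $k_i$, its {\it weight}. For a Danielewski variety the weights are the exponents in \eqref{hyp}. Assume that $X$ has a {\it volume form}, that is, its dualizing sheaf is trivial. This holds for all complete intersections, normal or not, and for all factorial varieties. Our main result, Theorem~\ref{main}, is the following alternative. {\it If all $k_i\geq2$, then $\Aut(X)$ has the form \eqref{dec}. Otherwise $\Aut(X)$ contains a free group of rank two.}

The result is new already for hypersurfaces. For an arbitrary $P$, the invariant of the variety \eqref{hyp} equals $\KK[y_1,\ldots,y_m]$ if and only if $k_i\geq2$ and $\deg_zP|_{y_i=0}\geq2$ for all $i$, and then \eqref{dec} holds, see Corollary~\ref{hypcor}. These degrees may differ from each other and from $\deg_zP$, and nothing is required over the intersections of the hyperplanes. We do not give generators of $\Aut(X)$ when some weight is less than two. That case includes the affine space itself.

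Section~\ref{prel} collects the facts on derivations and differential forms that we need. In Section~\ref{lead} we show that logarithmic forms prevent a function from being invariant under an additive group action. We pass to leading terms, as in \cite{ML,DHM}, but we need neither a presentation of the graded algebra nor its finite generation.

In Section~\ref{wei} we define the weights and use the volume form to bound the poles of leading coefficients. In Section~\ref{mli} we combine the two steps. This gives a sufficient condition for the uniqueness of the fibration over any normal affine base, see Theorem~\ref{crit}. For Danielewski fibrations it is also necessary.

In Section~\ref{aut} we construct a coordinate on the fibres in which the automorphism group splits, and prove the main theorem. We finish with applications and examples. Example~\ref{novol} shows that the theorem fails without a volume form, even if $X$ is normal and its generic coordinate surfaces have only one fibration.

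\section{Derivations and forms}\label{prel}

Let $A$ be a domain over $\KK$ with finitely generated field of fractions. Let $\partial$ be a nonzero locally nilpotent derivation (LND) of $A$, let $B=\Ker\partial$, and let $L$ be the field of fractions of $B$. Then
$$
A\subset A\otimes_BL=L[t],\qquad \partial=d/dt,\qquad A\cap L=B,
$$
see \cite[Chapter~1]{Fr}. We call the elements of $t+L$ {\it rational slices}. The ring $B$ is algebraically closed in $A$. Hence, if the kernel of one nonzero LND is contained in the kernel of another, the two kernels coincide.

The derivations $h\partial$ with $h\in B$ are the {\it replicas} of $\partial$. Their exponentials form a commutative group $\UU(\partial)$. The {\it Makar-Limanov invariant} $\ML(X)$ of an affine variety $X$ is the intersection of the kernels of all LNDs of $\KK[X]$. We identify $\Aut(X)$ with $\Aut(\KK[X])$.

\begin{lem}\label{trans}
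Let $\beta\in L$. The $L$-automorphism $t\mapsto t+\beta$ preserves a subalgebra of $L[t]$ if and only if the derivation $\beta\,d/dt$ does.
\end{lem}
\begin{proof}
The first operator is the exponential of the second, and the second is the logarithm of the first. Both series terminate on each polynomial.
\end{proof}

An {\it $N$-form}, $N\geq1$, on a function field of transcendence degree $n$ over $\KK$ is an element of $(\Omega^n)^{\otimes N}$. When $N=1$ we speak of a {\it top form}. We write tensor powers as ordinary powers. A nonzero $N$-form is {\it logarithmic} if its order is at least $-N$ along every prime divisor on every normal model of the field.

If $V$ is smooth and complete and $D$ is a reduced divisor with simple normal crossings, then all nonzero sections of $N(K_V+D)$ are logarithmic, see \cite[Chapter~11]{I}. For example, $dy_1/y_1\wedge\ldots\wedge dy_m/y_m$ is logarithmic. A smooth variety has logarithmic Kodaira dimension $\overline\kappa\geq0$ exactly when some logarithmic form is regular on it.

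\begin{lem}\label{prod}
If $\eta$ is a logarithmic $N$-form on $L$, then $\eta\wedge(dt/t)^N$ is a logarithmic $N$-form on $L(t)$.
\end{lem}
\begin{proof}
Take a smooth complete model $V$ of $L$ on which the poles of $\eta$ lie in a simple normal crossing divisor $D$. Apply the fact above to $V\times\mathbb P^1$ and the divisor $(D\times\mathbb P^1)\cup(V\times\{0,\infty\})$.
\end{proof}

Let $X$ be an affine variety of dimension $n$, not necessarily normal. We recall the description of its dualizing module $\omega_X$ by regular differential forms, see \cite{KW,L} and, for curves, \cite[Chapter~IV]{S}. It is a module of top forms on $\KK(X)$ which satisfies Serre's condition $S_2$, contains the K\"ahler $n$-forms, and agrees with them on the smooth locus. Let $\xi$ be a point of codimension one, and let $v_1,\ldots,v_{n-1}\in\KK[X]$ be algebraically independent in its residue field. Then $\xi$ is a closed point of a curve over $\KK(v_1,\ldots,v_{n-1})$. A form $dv_1\wedge\ldots\wedge dv_{n-1}\wedge\alpha$ lies in $\omega_{X,\xi}$ if and only if, for every $g\in\mathcal O_\xi$, the residues of $g\alpha$ at the branches through $\xi$ add up to zero.

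\begin{de}
A {\it volume form} on $X$ is a generator of the module $\omega_X$.
\end{de}

A normal variety has a volume form if and only if its canonical class is trivial. A complete intersection has a volume form, namely its Poincar\'e residue. We use three standard properties of a variety with a volume form $\omega$.

\begin{itemize}
\item[(V1)] $X$ satisfies $S_2$, and $df_1\wedge\ldots\wedge df_n\in\KK[X]\,\omega$ for all $f_i\in\KK[X]$.
\item[(V2)] The divisor of $\omega$ on the normalization is minus the conductor. Thus $\ord_\mu\omega\leq0$ for every prime divisor $\mu$ of the normalization lying over $\xi$, with equality only if $\mathcal O_\xi$ is regular.
\item[(V3)] If a nonzero function $y$ vanishes at $\xi$, then $dv_1\wedge\ldots\wedge dv_{n-1}\wedge dy/y\notin\mathcal O_\xi\,\omega$. Indeed, the residues of $dy/y$ add up to a positive integer.
\end{itemize}

\section{Leading terms}\label{lead}

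From now on $A=\KK[X]$, where $X$ is an affine variety with a nonzero LND $\partial$, and $B$, $L$, $t$ are as above. For a nonzero $f=ct^n+\ldots\in L[t]$ we denote the leading term $ct^n$ by $\overline f$. A top form is {\it homogeneous} if it equals $t^l\eta_0\wedge dt$, where $l\geq0$ and $\eta_0$ is a nonzero top form on $L$.

\begin{prop}\label{core}
Let $\omega$ be a homogeneous top form that is regular on the smooth locus of $X$. Suppose that $f\in A\setminus\{0\}$ is annihilated by a nonzero LND of $A$. Then the form $b\,\overline f^{\,-j}\omega^N$ is not logarithmic for any $b\in B\setminus\{0\}$, $j\geq0$ and $N\geq1$.
\end{prop}
\begin{proof}
We begin with an observation. Let $M(r)$ be a rational function field over a function field $M$, let $\gamma$ be a nonzero top form on $M$, and let $g\in M(r)$. The Lie derivative along $d/dr$ takes $g\,\gamma\wedge dr$ to $(dg/dr)\,\gamma\wedge dr$. Hence some power of it annihilates $g\,\gamma\wedge dr$ if and only if $g\in M[r]$.

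Let $\delta$ be a nonzero LND with $\delta(f)=0$. Inverting the nonzero elements of $\Ker\delta$ turns $A$ into a polynomial ring in one variable over a field, and $\delta$ into the derivative. This ring is regular, so $\omega$ has no poles on it. By the observation, $\mathcal L_\delta^i\omega=0$ for some $i$, where $\mathcal L$ denotes the Lie derivative.

The derivation $\delta$ extends to the localization $L[t]$ of $A$. We grade $L[t]$ by the degree in $t$. Since the field $L$ is finitely generated, $\delta$ is a finite sum of homogeneous derivations. Let $\overline\delta$ be the nonzero summand of highest degree. For every nonzero $g\in A$, the element $\overline\delta(\overline g)$ is either zero or the leading term of $\delta(g)$. So $\overline\delta$ restricts to an LND of the algebra $\overline A$ spanned by the leading terms of the elements of $A$, and $\overline\delta(\overline f)=0$. The algebra $\overline A$ contains $B$ and has field of fractions $L(t)$. In particular, the restriction is nonzero.

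The Lie derivative along a homogeneous derivation is a homogeneous operator, of the same degree, on the module $L[t]\,\eta_0\wedge dt$. Taking the highest component in $\mathcal L_\delta^i\omega=0$, we get $\mathcal L_{\overline\delta}^i\,\omega=0$.

Now write $\overline A\subset M[r]$ and $\overline\delta=d/dr$, where $M$ is the field of fractions of the kernel of $\overline\delta$ in $\overline A$. By the observation, $\omega\in M[r]\,\gamma\wedge dr$. Moreover, $b\in M[r]$ and $\overline f\in M$. Thus $b\,\overline f^{\,-j}\omega^N$ is a nonzero polynomial in $r$ times $(\gamma\wedge dr)^N$. It has a pole of order at least $2N$ along the divisor $r=\infty$.
\end{proof}

\section{Weights}\label{wei}

In this section $B$ is finitely generated, normal, and of dimension $m\geq1$. Fix a prime ideal $\pp\subset B$ of height one. Let $R=B_\pp$, let $y\in B$ be a uniformizer of $R$, let $F$ be the residue field, and let $\val$ be the valuation with $\val y=1$. Put $A_\pp=A\otimes_BR$. Then $A_\pp[1/y]=L[t]$ and $A_\pp\cap L=R$. In particular, $y$ is not invertible in $A_\pp$.

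Consider the module of elements of $A_\pp$ of degree at most one in $t$. The derivation $\partial$ maps it onto a nonzero ideal of $R$, with kernel $R$. So this module equals $R\oplus Rz$ for some $z$. We call such an element $z$ {\it primitive}. An element $z\in A_\pp$ of degree one is primitive if and only if $1$ and $z$ are linearly independent over $F$ in $A_\pp/yA_\pp$.

\begin{de}
Let $z$ be primitive. The {\it weight} $k=k_\pp$ is the least integer such that the $L$-derivation $y^k\,d/dz$ preserves $A_\pp$.
\end{de}

The weight depends only on $A$, $B$ and $\pp$. It is nonnegative. By the slice theorem it is zero if and only if $A_\pp=R[z]$.

For the rest of the section we assume that $X$ has a volume form $\omega$, and we fix a primitive $z$. Choose $v_1,\ldots,v_{m-1}\in B$ giving a transcendence basis of $F$, and put $\nu=dv_1\wedge\ldots\wedge dv_{m-1}$. Then $\nu\wedge dy$ generates $\Omega^m_{R/\KK}$.

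\begin{lem}\label{vol}
We have $\omega=\varepsilon y^{-k}\,\nu\wedge dy\wedge dz$ with $\varepsilon\in R^\times$.
\end{lem}
\begin{proof}
The form $\omega$ generates the top forms of $L[z]$. So the formula holds with some integer $k'$ in place of $k$, and for $f\in A_\pp$ we have
$$
\nu\wedge dy\wedge df=\varepsilon^{-1}y^{k'}\frac{df}{dz}\,\omega.
$$
By (V1), $y^{k'}d/dz$ preserves $A_\pp$. Let $\xi$ be a minimal prime over $yA_\pp$. It is a point of codimension one of $X$, so some $f\in A$ has residue at $\xi$ transcendental over $F$. Applying (V3) to $v_1,\ldots,v_{m-1},f$, we get $y^{k'-1}df/dz\notin A_\pp$. Hence $k'=k$.
\end{proof}

Put $u=y^{1-k}z$, so that $\omega=\varepsilon\,\nu\wedge(dy/y)\wedge du$. By a {\it branch} we mean a prime divisor of the normalization of $X$ lying over a minimal prime of $yA_\pp$. We describe branches by Puiseux series, as is customary for valuations on surfaces, compare \cite[Chapter~4]{FJ}.

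Identify the completion of $R$ with $F[[y]]$, using the coefficient field that contains the $v_i$. Let $\mathcal P$ be the field of Puiseux series in $y$ over $\overline F$. Let $\mu$ be a branch and $e=\ord_\mu y$. The completion of $\mathcal O_\mu$ has a coefficient field containing $F$. After a finite extension $E$ of that field we get an unramified embedding $\mathcal O_\mu\subset E[[s]]$ with $s^e=y$. We regard $\overline F$ as a subfield of $\overline E$. Write $u=\sum_i\alpha_is^i$ with $\alpha_i\in E$. Then
$$
\omega=e\varepsilon\sum_is^{i-1}\,\nu\wedge ds\wedge d\alpha_i .
$$
Here $\nu\wedge d\alpha_i\neq0$ exactly when $\alpha_i$ is transcendental over $F$. So there is a first transcendental coefficient $\alpha_j$, and $\ord_\mu\omega=j-1$. By (V2),
\begin{equation}\label{j}
j\leq1,\ \text{with equality only if $\mu$ lies over a regular point of $X$.}
\end{equation}
We call $\zeta=\sum_{i<j}\alpha_iy^{i/e}\in\mathcal P$ the {\it centre} of $\mu$. Since $\alpha_j$ is transcendental, for every $\theta\in\mathcal P$ we have
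\begin{equation}\label{dist}
\val(u-\theta)=\min\{\val(\zeta-\theta),\,j/e\}.
\end{equation}

\begin{lem}\label{key}
Suppose that $A_\pp$ contains a polynomial $f=cu^n+\ldots$ with $\val c<0$. Then $A_\pp$ is normal, $j=1$ for every branch, and $k\leq1$.
\end{lem}
\begin{proof}
Write $f=c\prod_{l=1}^n(u-\theta_l)$ with $\theta_l\in\mathcal P$. The function $f$ is regular along every branch, so \eqref{dist} gives
\begin{equation}\label{pos}
\sum_{l=1}^n\min\{\val(\zeta-\theta_l),\,j/e\}\geq-\val c>0.
\end{equation}
Hence $j>0$, and $j=1$ by \eqref{j}. It follows that $A_\pp$ is regular in codimension one. By (V1) it is normal.

The Galois group of $\mathcal P$ over $F((y))$ preserves $\val$ and permutes the $\theta_l$; here and below it suffices to work in the algebraic closure of $F((y))$ in $\mathcal P$, which contains the $\theta_l$ and all centres. So \eqref{pos} remains true when $\zeta$ is replaced by a conjugate. Let $\zeta$ and $\zeta'$ be conjugates of the centres of two branches, possibly equal, with multiplicities $e$ and $e'$. We claim that
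\begin{equation}\label{close}
\val(\zeta-\zeta')>-\max\{1/e,1/e'\}.
\end{equation}
Suppose not. Then for each $l$ one of the numbers $\val(\zeta-\theta_l)$, $\val(\zeta'-\theta_l)$ is at most $-\max\{1/e,1/e'\}$. So the $l$-th terms of the sums \eqref{pos} for $\zeta$ and $\zeta'$ add up to a nonpositive number. This is impossible, since both sums are positive.

Apply \eqref{close} to two conjugates of one centre. Their exponents lie in $\frac1e\mathbb Z$, so their polar parts, formed by the terms with negative exponent, coincide. Thus the polar part of each centre is Galois invariant and lies in $y^{-1}F[y^{-1}]$. Now apply \eqref{close} to the centres of two different branches. Their polar parts have integer exponents, so they also coincide.

Choose $u_0\in L$ with this common polar part. Then $u-u_0$ lies in $A_\pp[1/y]$ and is regular along every branch. By normality, $y^{1-k}z-u_0\in A_\pp$. Since $z$ is primitive, $k\leq1$.
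\end{proof}

\begin{lem}\label{one}
If $k=1$, then $A_\pp=R[z,P(z)/y]$ for a monic polynomial $P\in R[z]$ of degree $d\geq2$.
\end{lem}
\begin{proof}
Here $u=z$ and $A_\pp\neq R[z]$. An element of least degree in $A_\pp\setminus R[z]$ has leading coefficient outside $R$, so Lemma~\ref{key} applies. Thus $A_\pp$ is normal, and along each branch
$$
z=\alpha_0+\alpha_1s+\ldots,
$$
with $\alpha_0$ algebraic and $\alpha_1$ transcendental over $F$.

Group the branches according to the minimal polynomial of $\alpha_0$. For each group choose a monic lift $q\in R[z]$ of this polynomial and a branch $\mu_q$ of the largest multiplicity $e_q$. Along a branch of this group, $q(z)$ has order one and its first coefficient is transcendental over $F$. Along the other branches $q(z)$ is a unit with algebraic residue. Put
$$
P=\prod_q q^{e_q},\qquad x=P(z)/y.
$$
Then $x\in A_\pp$, and the residue of $x$ along each $\mu_q$ is transcendental over $F$.

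Let $A'=R[z,x]$. It is the hypersurface ring with relation $xy=P(z)$, and its minimal primes over $y$ are the ideals $(y,q)$. In the local ring at $(y,q)$ the element $x$ is invertible, so $q$ generates the maximal ideal. Hence $A'$ is normal. We have $A'/(y,q)=F(\alpha_0)[x]$, so the ring $\mathcal O_{\mu_q}$ dominates the discrete valuation ring $A'_{(y,q)}$ and therefore equals it. Thus
$$
A_\pp\subset L[z]\cap\bigcap_q\mathcal O_{\mu_q}=A'.
$$
Finally, $d\geq2$ because $z$ is primitive.
\end{proof}

\begin{de}
Put $\Delta_\pp=0$ if $k_\pp=0$, put $\Delta_\pp=1-1/d$ if $k_\pp=1$, with $d$ as in Lemma~\ref{one}, and put $\Delta_\pp=1$ if $k_\pp\geq2$.
\end{de}

\begin{prop}\label{bound}
If $f=cz^n+\ldots\in A_\pp$, then $\val c\geq-n(k_\pp-\Delta_\pp)$.
\end{prop}
\begin{proof}
For $k=0$ we have $A_\pp=R[z]$. For $k=1$ the elements $z^i(P/y)^l$ with $0\leq i<d$ span $A_\pp$ over $R$ and have distinct degrees, so $\val c\geq-n/d$. For $k\geq2$ we have $f=cy^{n(k-1)}u^n+\ldots$, and Lemma~\ref{key} shows that $cy^{n(k-1)}\in R$.
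\end{proof}

\begin{ex}\label{hypw}
Let $X=\VV(xa-P)$, where $a\in\KK[y_1,\ldots,y_m]$ is nonzero and $P\in\KK[y_1,\ldots,y_m,z]$. Assume that for each prime factor $p$ of $a$ the degree $d_p$ in $z$ of $P$ modulo $p$ is positive. Then $A_{(p)}/pA_{(p)}=F[x,z]/(P)\neq0$. It follows that the LND $a\,d/dz$ has kernel $\KK[y_1,\ldots,y_m]$. The volume form is $a^{-1}dy_1\wedge\ldots\wedge dy_m\wedge dz$.

If $d_p\geq2$, then $z$ is primitive at $(p)$. By Lemma~\ref{vol} the weight is the multiplicity $r$ of $p$ in $a$.

If $d_p=1$, lift the root of $P$ modulo $p$ to a root $z_0\in R$ modulo $p^r$. Then $P\equiv(z-z_0)Q$ modulo $p^r$, where $Q$ is invertible modulo $p$, and hence modulo $p^r$. So $A_{(p)}=R[(z-z_0)/p^r]$ and the weight is zero. It is also zero at the primes that do not divide $a$.
\end{ex}

\section{The Makar-Limanov invariant}\label{mli}

\begin{theor}\label{crit}
Let $X$ be an affine variety with a volume form, and let $\partial$ be a nonzero LND whose kernel $B$ is finitely generated, normal and of positive dimension. Suppose that there is a logarithmic $N$-form $\eta$ on $L$ such that
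$$
\ord_\pp\eta\geq-N\Delta_\pp
$$
for all primes $\pp\subset B$ of height one. Then every nonzero LND of $\KK[X]$ has kernel $B$.
\end{theor}
\begin{proof}
The volume form generates the top forms of $L[t]$, so $\omega=\eta_0\wedge dt$ for a top form $\eta_0$ on $L$. Suppose that a nonzero LND annihilates an element $f=ct^n+\ldots\in A$ with $n\geq1$.

The $n$-form $\eta_f=\eta_0^n/c$ on $L$ does not change if $t$ is replaced by another generator of the $L$-algebra $L[t]$. So its order at $\pp$ can be computed with a primitive element. Lemma~\ref{vol} and Proposition~\ref{bound} give
$$
\ord_\pp\eta_f\leq-nk_\pp+n(k_\pp-\Delta_\pp)=-n\Delta_\pp .
$$
Hence the function $b=\eta^n/\eta_f^N$ has no pole at any $\pp$, that is, $b\in B$. We have
$$
b\,\overline f^{\,-N}\omega^{nN}=\eta^n\wedge(dt/t)^{nN}.
$$
This form is logarithmic by Lemma~\ref{prod}, contrary to Proposition~\ref{core}. So the kernel of every nonzero LND is contained in $B$, and therefore equals $B$.
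\end{proof}

\begin{cor}\label{kod}
Let $X$ have a volume form and an LND whose kernel is a polynomial ring $B=\KK[y_1,\ldots,y_m]$. Assume that no weight equals one, and put $a=\prod_p p^{k_{(p)}}$. If $\overline\kappa(\KK^m\setminus\VV(a))\geq0$, then $\ML(X)=B$. For $m=2$ the converse also holds.
\end{cor}
\begin{proof}
The first assertion is a special case of Theorem~\ref{crit}. Let $m=2$ and $\overline\kappa=-\infty$. By the theorem of Fujita, Miyanishi and Sugie, see \cite{Mi}, a smooth affine surface with $\overline\kappa=-\infty$ contains an open cylinder over a curve. Since $B[1/a]$ is factorial, it therefore has a nonzero LND. This LND annihilates the unit $a$, so one of its replicas preserves $B$. By Rentschler's theorem, see \cite{Fr}, the kernel of a nonzero LND of $B$ is generated by a coordinate. So we may assume that $a\in\KK[y_1]$.

Now all weights over the principal ideal domain $\KK(y_1)[y_2]$ vanish, and there is an element $z$ primitive at all its primes. Thus $A\otimes_{\KK[y_1]}\KK(y_1)=\KK(y_1)[y_2,z]$. A replica of $\partial/\partial y_2$ preserves $A$, and $\ML(X)\neq B$.
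\end{proof}

\begin{de}
A {\it Danielewski fibration} is an affine variety $X$ with functions $y_1,\ldots,y_m\in A=\KK[X]$, $m\geq1$, such that
$$
A[(y_1\cdots y_m)^{-1}]=\KK[y_1^{\pm1},\ldots,y_m^{\pm1},t],\qquad A\cap\KK(y_1,\ldots,y_m)=\KK[y_1,\ldots,y_m],
$$
where $y_1,\ldots,y_m,t$ are algebraically independent.
\end{de}

For a Danielewski fibration we put $B=\KK[y_1,\ldots,y_m]$ and $\Lambda=\KK[y_1^{\pm1},\ldots,y_m^{\pm1}]$. A monomial multiple of $d/dt$ is an LND of $A$ with kernel $B$. The {\it weights} of $X$ are the numbers $k_i=k_{(y_i)}$. All other primes of height one have weight zero. We write $y^k=y_1^{k_1}\cdots y_m^{k_m}$. Let $F_i=\KK(y_j:j\neq i)$. The {\it $i$-th coordinate surface} of $X$ is the spectrum of the $F_i$-algebra $A_i=A\otimes_{\KK[y_j:j\neq i]}F_i$.

Suppose that $X$ has a volume form $\omega$. The units of $\Lambda[t]$ are monomials. So, after multiplying $t$ by a monomial, we may and do assume that
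$$
\omega=dy_1\wedge\ldots\wedge dy_m\wedge dt .
$$

\begin{de}
The {\it canonical LND} of $X$ is $\cd=d/dt$.
\end{de}

It preserves $A$ by (V1). By Lemma~\ref{vol}, at each prime $\pp$ of height one it equals a unit times $y^{k_\pp}d/dz$, in the notation of Section~\ref{wei}. So for $h\in L$,
\begin{equation}\label{irr}
h\cd\ \text{preserves}\ A_\pp\quad\Longleftrightarrow\quad h\in B_\pp .
\end{equation}
It also follows that $y^k$ is the greatest common divisor of the plinth ideal $B\cap\cd(A)$.

\begin{prop}\label{ml}
Let $X$ be a Danielewski fibration with a volume form.

1) If all $k_i\geq2$, then $\ML(X)=B$ and every LND of $A$ is a replica of $\cd$.

2) If $k_i\leq1$ for some $i$, then $y_i\notin\ML(X)$ and $\Aut(X)$ contains a free group of rank two.
\end{prop}
\begin{proof}
{\bf 1)} Apply Theorem~\ref{crit} to $\eta=dy_1/y_1\wedge\ldots\wedge dy_m/y_m$. Every LND annihilates $B$, so it equals $h\cd$ with $h\in L[t]$. Local nilpotency forces $h\in L$, and \eqref{irr} gives $h\in B$.

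{\bf 2)} Put $y=y_i$ and $F=F_i$. The ideal $F[y]\cap\cd(A_i)$ contains a power of $y$, so it is generated by one. Hence there is a primitive element $z\in A_i$ with $A_i[1/y]=F[y^{\pm1},z]$. We claim that
$$
A_i\cong F[x,y,z]/(xy-P(z)),\qquad P\in F[z],\quad d=\deg P\geq1 .
$$
Let $k_i=1$. The polynomial $P$ of Lemma~\ref{one} matters only modulo $y$, so we can take it in $F[z]$. The $F[y]$-modules $A_i$ and $F[y,z,P/y]$ then agree after localization at every prime, and are equal. If $k_i=0$, then in the same way $A_i$ is a polynomial ring $F[x,y]$, and we take $z=xy$ and $P=z$.

Consider the $F$-linear LNDs of $A_i$ given by
$$
\partial_1\colon(x,y,z)\mapsto(P'(z),0,y),\qquad\partial_2\colon(x,y,z)\mapsto(0,P'(z),x).
$$
Since $A$ is finitely generated, there is a nonzero $h\in\KK[y_j:j\neq i]$ such that $hy^2\partial_1$ and $hx^2\partial_2$ preserve $A$. The second derivation does not annihilate $y$.

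Let $\psi_1$ and $\psi_2$ be the exponentials of these derivations. They act on the solutions of $xy=P(z)$ in the polynomial ring $\overline F[s]$. Let $W_1$ be the set of solutions with $\deg x>\deg y>0$, and let $W_2$ be the set with $\deg y>\deg x>0$. These sets are disjoint. They are nonempty: for $W_1$ take $y=s$ and $z=z_0+s^3$, where $P(z_0)=0$.

On $W_2$ we have $\deg z<2\deg y$. For $n\neq0$ the map $\psi_1^n$ fixes $y$ and replaces $z$ by $z+nhy^3$, so the new $x$ has degree $(3d-1)\deg y$. Thus $\psi_1^n(W_2)\subset W_1$, and symmetrically $\psi_2^n(W_1)\subset W_2$. By the ping-pong lemma, $\psi_1$ and $\psi_2$ generate a free group.
\end{proof}

\section{Automorphisms of Danielewski fibrations}\label{aut}

Until Theorem~\ref{main}, $X$ is a Danielewski fibration with a volume form and with all $k_i\geq2$. Let $S(X)\subset\mathrm S_m$ be the group of permutations that preserve the weights.

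\begin{lem}\label{tri}
Every $\psi\in\Aut(X)$ has the form
$$
\psi(y_i)=\lambda_iy_{\sigma(i)},\qquad\psi(t)=\lambda(t+\beta_\psi),
$$
where $\sigma\in S(X)$, $\lambda,\lambda_i\in\KK^\times$ and $\beta_\psi\in\Lambda$.
\end{lem}
\begin{proof}
By Proposition~\ref{ml}, $\psi$ preserves $B$. So it permutes the primes of height one of $B$ and preserves their weights. The primes of nonzero weight are the $(y_i)$, which gives the first formula. In particular, $\psi$ preserves $\Lambda[t]$. Each of the derivations $\cd$ and $\psi\cd\psi^{-1}$ is a replica of the other, so they differ by a constant factor. This gives the second formula.
\end{proof}

The same proof shows that an isomorphism between two such fibrations has this form and matches their weights.

We want to choose $t$ so that all $\beta_\psi$ lie in $B$. For a monic equation this is done in \cite{G} by removing the coefficient of $z^{d-1}$. We replace that step by a fixed point argument. The group $\Aut(X)$ acts on the rational slices by $\psi*\tau=\lambda^{-1}\psi(\tau)$, and
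$$
\psi*(\tau+\beta)=\psi*\tau+\lambda^{-1}\psi(\beta),\qquad\beta\in L .
$$
Let $H\subset\Aut(X)$ be the subgroup of finite index defined by $\sigma=\mathrm{id}$. Put $R_i=B_{(y_i)}$.

\begin{lem}\label{locfix}
For each $i$ the group $H$ has a fixed point in $(t+L)/R_i$.
\end{lem}
\begin{proof}
Put $y=y_i$, $\pp=(y)$, $F=F_i$ and $R=R_i=F[y]_{(y)}$. Let $\mathcal S$ be the set of rational slices $\tau$ with $y^{k_i}\tau\in A_\pp$, taken modulo $R$. It is an affine space over $F$ with direction space $Fy^{-1}\oplus\ldots\oplus Fy^{-k_i}$. The group $H$ acts on $\mathcal S$. Its action on the direction space is semilinear and preserves each line $Fy^{-l}$.

Call a polynomial function $\varphi$ with values in $F$ {\it semi-invariant} if for each $\psi\in H$ there is $c\in F^\times$ such that $\varphi(\psi*\tau)=c\,\psi(\varphi(\tau))$ for all $\tau$. We first show that semi-invariants separate the points of $\mathcal S$.

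The coefficients of $t^n$ in the elements of $A_\pp$ of degree at most $n$ form a nonzero ideal $y^{c_n}R$ of $R$. We have $L=y^{c_j}R\oplus\bigoplus_{l<c_j}Fy^l$. Reducing coefficients from the top down, we see that for each rational slice $\tau$ and each $n$ there is a unique element of $A_\pp$ of the form
$$
g_n(\tau)=y^{c_n}\tau^n+\sum_{j<n}\ \sum_{l<c_j}\varphi_{njl}(\tau)\,y^l\tau^j,\qquad\varphi_{njl}(\tau)\in F,
$$
where the sum is finite. The elements $g_n(\tau)$ form an $R$-basis of $A_\pp$. So two slices have the same coefficients $\varphi_{njl}$ if and only if the translation taking one to the other preserves $A_\pp$. By Lemma~\ref{trans} and \eqref{irr}, this means that they agree modulo $R$. Thus the $\varphi_{njl}$ are functions on $\mathcal S$ that separate points.

These functions are polynomial. Indeed, let $\tau=\tau_0+\sum_l b_ly^{-l}$. Written as polynomials in $\tau$, the elements $g_n(\tau_0)$ have coefficients in $F[b_1,\ldots,b_{k_i}][y^{\pm1}]$, and the reduction stays within this ring. They are also semi-invariant, since applying $\psi\in H$ to $g_n(\tau)$ and using uniqueness gives
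$$
\varphi_{njl}(\psi*\tau)=\lambda_i^{\,l-c_n}\lambda^{j-n}\,\psi(\varphi_{njl}(\tau)).
$$

Now consider the nonempty $H$-stable affine subspaces of $\mathcal S$ whose direction space is a direct sum of $H$-stable lines $Fw_1\oplus\ldots\oplus Fw_q$. Choose one with $q$ minimal, and suppose that $q>0$. Some semi-invariant is nonconstant on this subspace. The derivative of a semi-invariant along any $w_j$ is again semi-invariant. Differentiating repeatedly, we get a semi-invariant of degree exactly one on the subspace. Its zero set is an $H$-stable hyperplane. We may assume that $w_1$ is not parallel to it. Then the direction space of the hyperplane is the direct sum of its intersections with the planes $Fw_1\oplus Fw_j$, $j\geq2$, and these are $H$-stable lines. This contradicts minimality. So $q=0$.
\end{proof}

\begin{lem}\label{fix}
After replacing $t$ by $t+\gamma$ for a suitable $\gamma\in\Lambda$, we have $\beta_\psi\in B$ for all $\psi\in\Aut(X)$. If $y^kt\in A$, then $\gamma$ can be taken in $y^{-k}B$.
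\end{lem}
\begin{proof}
We first construct a $\KK$-linear left inverse $\rho$ to the natural map
$$
\Lambda/B\longrightarrow\bigoplus_{i=1}^mL/R_i,\qquad\text{where}\quad L/R_i=\bigoplus_{l<0}F_i\,y_i^l,
$$
which commutes with all rescalings of the variables. For a field $E$, the space $E(w)$ is the direct sum of $E[w^{\pm1}]$ and the space of fractions $g/h$ with $\deg g<\deg h$ and $h(0)\neq0$. The projection onto $E[w^{\pm1}]$ commutes with rescalings of $w$ and with automorphisms of $E$. Using it for one variable after another, we get an equivariant projection $F_i\to\KK[y_j^{\pm1}:j\neq i]$. Apply this projection to the coefficients in the $i$-th summand. Keep only those monomials in which $y_i$ is the first variable with a negative exponent, and add the results over $i$. This defines $\rho$.

By Lemma~\ref{locfix} there are $\gamma_i\in L$ such that
$$
\beta_\psi\equiv\gamma_i-\lambda^{-1}\psi(\gamma_i)\pmod{R_i}\qquad\text{for all }\psi\in H .
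$$
Applying $\rho$, we see that $H$ fixes the point $t+\rho(\gamma_1,\ldots,\gamma_m)$ of $(t+\Lambda)/B$. The $\Aut(X)$-orbit of this point is finite, and the action is affine over $\KK$. So the barycentre $t+\gamma$ of the orbit is fixed by $\Aut(X)$. This is the first assertion. It says that $\beta_\psi\equiv\gamma-\lambda^{-1}\psi(\gamma)$ modulo $B$ for all $\psi$, where $\beta_\psi$ refers to the original $t$.

If $y^kt\in A$, then $y^k\beta_\psi\in A\cap L=B$. The monomials outside $y^{-k}B$ span a subspace that is stable under all $\psi$. So deleting these monomials from $\gamma$ preserves the congruence.
\end{proof}

Fix $t$ as in Lemma~\ref{fix}. The group $S(X)\ltimes(\KK^\times)^{m+1}$ acts on $\Lambda[t]$ by $y_i\mapsto\lambda_iy_{\sigma(i)}$, $t\mapsto\lambda t$.

\begin{de}
Following \cite{G}, we call the stabilizer $\GG$ of $A$ in $S(X)\ltimes(\KK^\times)^{m+1}$ the {\it canonical group} of $X$.
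\end{de}

The space $\Lambda[t]$ is a union of finite-dimensional rational modules, so $\GG$ is a closed subgroup. Thus it is a finite extension of a torus.

\begin{theor}\label{main}
Let $X$ be a Danielewski fibration with a volume form and with weights $k_1,\ldots,k_m$. The following conditions are equivalent:

1) $k_i\geq2$ for all $i$;

2) $\ML(X)=\KK[y_1,\ldots,y_m]$;

3) for each $i$, every LND of the $i$-th coordinate surface annihilates $y_i$;

4) $\Aut(X)$ has a solvable subgroup of finite index;

5) $\Aut(X)$ contains no free group of rank two.

\noindent If they hold, then every LND of $\KK[X]$ is a replica of the canonical LND $\cd$, and
$$
\Aut(X)=\GG\ltimes\UU(\cd),
$$
where $\GG\subset S(X)\ltimes(\KK^\times)^{m+1}$ is the canonical group of $X$.
\end{theor}
\begin{proof}
Assume 1). By Proposition~\ref{ml}, condition 2) holds and all LNDs are replicas of $\cd$. So $\UU(\cd)$ is normal in $\Aut(X)$. By Lemmas~\ref{tri} and~\ref{fix}, for every automorphism $\psi$ we have $\beta_\psi\in B$ and $\exp(-\beta_\psi\cd)\circ\psi\in\GG$. Clearly $\GG\cap\UU(\cd)$ is trivial. This proves the decomposition, and with it 4) and 5).

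Condition 2) implies 3), because every LND of $A_i$ has a replica that preserves $A$. Condition 4) implies 5). If 1) fails, then Proposition~\ref{ml} and its proof show that 3) and 5) fail.
\end{proof}

\begin{cor}\label{hypcor}
Let $X=\VV(xy_1^{k_1}\cdots y_m^{k_m}-P)$, where all $k_i\geq1$ and $P\in\KK[y_1,\ldots,y_m,z]$ is any polynomial divisible by none of the $y_i$. Put $d_i=\deg_zP|_{y_i=0}$. Then $\ML(X)=\KK[y_1,\ldots,y_m]$ if and only if $k_i\geq2$ and $d_i\geq2$ for all $i$.

In this case, after a polynomial substitution $z\mapsto z+\beta(y_1,\ldots,y_m)$, we have $\Aut(X)=\GG\ltimes\UU(\cd)$. Here $\cd(z)=y^k$, and $\GG$ consists of the maps $y_i\mapsto\lambda_iy_{\sigma(i)}$, $z\mapsto\lambda z$ with $\sigma\in S(X)$ that take $P$ into the ideal $(y^k,P)$.
\end{cor}
\begin{proof}
If $d_i=0$, then $y_i^{-1}P|_{y_i=0}$ lies in $A\cap L$ but not in $B$. So $B$ is not algebraically closed in $A$ and differs from $\ML(X)$. If all $d_i\geq1$, then $X$ is a Danielewski fibration, and its weights are given by Example~\ref{hypw}. Apply Theorem~\ref{main} and the last assertion of Lemma~\ref{fix}, with $t=z/y^k$. The description of $\GG$ follows from the equality $y^kA\cap B[z]=(y^k,P)$.
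\end{proof}

\begin{re}
Suppose that $P$ is monic of degree $d$ and has no term with $z^{d-1}$. If $\psi(z)=\lambda z+\beta$, then the coefficient of $z^{d-1}$ in $\psi(P)\in(y^k,P)$ shows that $y^k$ divides $\beta$. So no substitution is needed, and we recover the main theorem of \cite{G}.
\end{re}

\begin{cor}\label{tower}
Let $X$ be given by the equations
$$
x_jy_1^{k_{j1}}\cdots y_m^{k_{jm}}=P_j(y_1,\ldots,y_m,z,x_1,\ldots,x_{j-1}),\qquad j=1,\ldots,n .
$$
Assume that they generate a prime ideal containing no $y_i$, and that for each $i$ the elements $1$ and $z$ are linearly independent over $F_i$ in $A_i/y_iA_i$. Then Theorem~\ref{main} applies to $X$, with $k_i=k_{1i}+\ldots+k_{ni}$.
\end{cor}
\begin{proof}
Inverting $y_1\cdots y_m$ gives $\Lambda[z]$, and $y_i$ is not invertible in $A_{(y_i)}$. So $X$ is a Danielewski fibration. It is a complete intersection with volume form $y^{-k}dy_1\wedge\ldots\wedge dy_m\wedge dz$. The element $z$ is primitive at each $(y_i)$, and Lemma~\ref{vol} gives the weights.
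\end{proof}

These assumptions hold if all $k_{ji}\geq1$, the polynomial $P_1$ is monic in $z$ of degree at least two, and each further $P_j$ is monic in $x_{j-1}$ of positive degree. Indeed, $A/y_iA$ is then a finite free module over $\KK[x_n,\,y_j:j\neq i]$ with a basis containing $1$ and $z$. In particular, the equations define a complete intersection with no component in $y_i=0$. So for $n\geq2$ the decomposition \eqref{dec} holds for these multi Danielewski varieties with no further condition on the exponents.

\begin{ex}
Let $X=\VV(xy_1^2y_2^2-y_1z^3-y_2z^2-1)$. The leading part $xy_1^2y_2^2-y_1z^3$ of the equation is reducible, so it does not present the graded algebra $\overline A$. Here $d_1=2$ and $d_2=3$, and Corollary~\ref{hypcor} applies. An automorphism cannot exchange $y_1$ and $y_2$, since $d_1\neq d_2$. Let it take $y_i$ to $\lambda_iy_i$ and $z$ to $\lambda z+\beta$. Reducing modulo $y_1$ and modulo $y_2$, we get $\lambda_2\lambda^2=\lambda_1\lambda^3=1$. All these values occur with $\beta=0$. Hence $\Aut(X)=\KK^\times\ltimes\UU(\cd)$.
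\end{ex}

The next example shows that the volume form is needed in Theorem~\ref{main}. It is a normal threefold that satisfies conditions 1) and 3) but not 2).

\begin{ex}\label{novol}
Let $C=\KK[y_1,y_2,u_1,u_2]/(y_1u_1+y_2u_2-1)$ and $z_i=y_iu_i$. For $\{i,j\}=\{1,2\}$ put $f_i=u_i^6(z_j^2-y_i^4)$. Let $\mu_i^\pm$ be the valuation given by the order in $y_i$ after the substitution $z_j=\pm y_i^2+y_i^4\tau$, where $\tau$ is a new variable. Then
$$
\mu_i^\pm(u_i)=-1,\qquad\mu_i^\pm(u_j)=2,\qquad\mu_i^\pm(f_i)=0,\qquad\mu_i^\pm(f_j)=12 .
$$
All four valuations are positive on $u_1u_2$. So for large $N$ their rings are preserved by the LND
$$
\delta=(u_1u_2)^N\Big(u_2\frac{\partial}{\partial y_1}-u_1\frac{\partial}{\partial y_2}\Big)
$$
of $C$. Let $A$ be the normalization of the algebra generated by $y_1,y_2,z_1,f_1,f_2$ and their iterated $\delta$-derivatives. It is finitely generated, and it lies in $C$ and in the four valuation rings. It defines a Danielewski fibration $X$. The additive group action given by $\delta$ lifts to the normalization, so $y_1\notin\ML(X)$.

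Consider the first coordinate surface; the second is symmetric to it. Extend scalars to the algebraic closure $E$ of $\KK(y_2)$, and write $A_E$, $y$, $z$, $f$ for $A_1\otimes_{F_1} E$, $y_1$, $z_1$, $f_1$. Then
$$
y^6f=z^6\big((z-1)^2-y^4\big).
$$
The field $E(y,z)$ has degree $8$ over $E(y,f)$. The $y$-adic valuation of $E(y,f)$ is extended by $\mu_1^+$, by $\mu_1^-$, and by the order in $y$ after the substitution $z=y\tau$. The residue degrees are $1$, $1$ and $6$, so there are no other extensions. All three are nonnegative on $A_E$. Hence $A_E$ is the integral closure of $E[y,f]$ in $E(y,z)$. It follows that $z$ is primitive, the weight is $4$, and the form $\omega=z^3y^{-4}dy\wedge dz$ is regular on the smooth locus.

Let $g=cz^n+\ldots\in A_E$ with $n\geq1$. Its norm lies in $E[y,f]$ and has leading coefficient $\pm c^8y^{6n}$ as a polynomial in $f$. So $b=c^4y^{3n}\in E[y]$, and
$$
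b\,\overline g^{\,-4}\omega^n=(dy/y\wedge dz/z)^n .
$$
By Proposition~\ref{core}, applied over $E$, no nonzero LND of $A_E$ annihilates $g$. Thus every LND of the coordinate surface annihilates $y$.
\end{ex}

The last example shows that the condition of Theorem~\ref{crit} is sharp for concurrent lines in the plane.

\begin{ex}
Let $B=\KK[y_1,y_2]$, and suppose that the weights are positive along four distinct lines $\ell_i=0$ through the origin. The form $(dy_1\wedge dy_2)^2/(\ell_1\ell_2\ell_3\ell_4)$ is a product of two logarithmic forms, and $\Delta_{(\ell_i)}\geq1/2$. So $\ML(X)=B$ for every such $X$ with a volume form.

Three lines are not enough. Let $\Gamma$ be the group of order $16$ generated by the reflections taking $(u_1,u_2)$ to $(-u_1,u_2)$, to $(u_2,u_1)$, and to $(\sqrt{-1}\,u_2,-\sqrt{-1}\,u_1)$. Let it act dually on $(v_1,v_2)$, and put $X=\VV(u_1v_1+u_2v_2-1)/\Gamma$. The action on the quadric is free in codimension one and preserves the volume form, so $X$ has a volume form. The LND
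$$
u_1u_2(u_1^4-u_2^4)\Big(u_2\frac{\partial}{\partial v_1}-u_1\frac{\partial}{\partial v_2}\Big)
$$
descends to $X$. Its kernel there is generated by $y_1=u_1^4+u_2^4$ and $y_2=u_1^2u_2^2$. The mirrors of $\Gamma$ map onto the three lines $y_2(y_1^2-4y_2^2)=0$. At a general point of the mirror $u_1=0$, the quotient is \'etale locally given by the functions $u_2$, $u_1^2$, $u_1v_1$, $v_1^2$, and the other mirrors are similar. So the weight is one along each of the three lines, and zero elsewhere. Exchanging the roles of $u$ and $v$ gives an LND with a different kernel.
\end{ex}

\end{document}
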